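\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\zero}{{\mathbf 0}}

\title{On Particle Representations for Conservative Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} A cellular automaton is conservative if it preserves the number of particles of every finite configuration.
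It has been conjectured that each such automaton arises from a local rule that moves the particles.
This was known on the line and, through a construction for the $2\times2$ neighborhood, in the plane.
We prove the conjecture on $\Z^d$ for all dimensions, neighborhoods and alphabets, with indivisible particles and a rule that commutes with all translations.
It follows from a nonlinear analogue of the MacWilliams Equivalence Theorem for convolutional codes, which we show to be valid on a group if and only if the group is supramenable.
On an arbitrary group the conjecture holds once every particle is split into a fixed number of equal parts.

\section{Introduction and Basic Notions}\label{S-Intro}

A basic theorem on one-dimensional cellular automata, due to Fuk\'s~\cite{Fu00} and Pivato~\cite{Pi02}, says that an automaton which conserves the number of particles does so by moving them.
More precisely, there is a local rule that tells each particle where to go, and the new occupation numbers are the result of these moves.
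Thus a global counting property has a microscopic explanation, and every conservative automaton on the line is a deterministic particle system.
Such descriptions were introduced as motion representations in~\cite{BF98} and have been developed further in~\cite{MBG04,Re22}.

The corresponding statement in higher dimensions is recorded as a conjecture in Taati's thesis~\cite{Ta09}.
Kari and Taati~\cite{KT08} obtained particle flows in the plane by a construction for the $2\times2$ neighborhood, to which larger neighborhoods reduce after grouping cells into blocks.
Apart from this, results are available for special neighborhoods only; the recent paper~\cite{WFBRD25} reviews them and notes that very little is known in higher dimensions, even for two states.
Two weaker statements hold in general.
A conservation law always has a local current~\cite{HT91,Ta09}, but the current may take more particles out of a cell than the cell contains.
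Pivato's inequalities~\cite{Pi02} and Hall's marriage theorem match the old particles with the new ones in each single configuration, but they give no local rule for the matching.
On the line one can match the particles from left to right, and this has no counterpart in higher dimensions.

In this paper we prove the conjecture on $\Z^d$ for every $d$.
To our knowledge the result is new for all $d\geq3$.
In the plane it requires neither a grouping of cells nor a subdivision of particles.

Our result has a parallel in coding theory.
Gluesing-Luerssen~\cite[Thm.~4.1]{GL09} showed that two convolutional encoders which give the same Hamming weight for every message agree up to permuting, rescaling and delaying their columns.
Her proof reads the weight as a sum over all shifts of the columns, matches the columns of extremal length, removes them, and continues by induction.
A conservation law is also an equality of two shift-invariant weights, one taken before and one after the update.
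In Section~\ref{S-Patterns} we give a similar argument in this nonlinear situation, with finite patterns in the place of columns.
The two weights turn out to differ by pairs of patterns that are translates of each other, and each of these patterns contains a particle.

Since the patterns enter with signs, this does not yet move any particle.
In Section~\ref{S-Flows} we deduce that the required motion exists after a number of auxiliary copies of the configuration have been added on both sides.
The copies are then removed by a cancellation law, which is an instance of a theorem of Wehrung~\cite{We17} on equidecomposability and for which we include a direct proof.
Section~\ref{S-Main} contains the resulting equivalence theorem and the proof of the conjecture.
We also show there that an automaton preserving the Hamming weight acts as a monomial transformation that depends locally on the input.

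In Section~\ref{S-Groups} we turn to general groups.
The equivalence theorem characterizes the supramenable groups, whereas the conjecture remains true on every group if fractions of particles are admitted.

The rest of this section fixes the notation.
Let $\Gamma$ be a group with identity $e$; its elements are called {\sl cells}.
The main case is $\Gamma=\Z^d$.
Let $S$ be a finite set with a distinguished symbol $0$.
The elements of $X=S^\Gamma$ are the {\sl configurations}, and $\Gamma$ acts on them by $(\gamma x)_v=x_{\gamma^{-1}v}$.
A configuration is {\sl finite\/} if $\supp x=\{v\mid x_v\neq0\}$ is finite.
We write $\zero$ for the zero configuration and $x|_A$ for the configuration that equals $x$ on $A\subseteq\Gamma$ and $0$ elsewhere.

A function $h$ on $X$ is {\sl local\/} if it depends only on the symbols in some finite set $W\subseteq\Gamma$.
Its value at the cell $v$ is
\[
   h_v(x):=h(v^{-1}x).
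\]
Thus $h_v$ is a local function depending on the symbols in $vW$, and $(h_u)_v=h_{vu}$.
If $h$ is a real-valued local function with $h(\zero)=0$, then the {\sl weight}
\begin{equation}\label{e-wt}
   \wt_h(x):=\sum_{v\in\Gamma}h_v(x)
\end{equation}
is a finite sum for each finite $x$, and $\wt_{h_u}=\wt_h$ for all $u\in\Gamma$.
Equalities between weights always refer to finite configurations.
A {\sl density\/} is a local function with values in $\N_0$.
We think of $f_v(x)$ as the number of particles that the density $f$ places in the cell $v$.

\begin{defi}\label{D-flow}
A {\sl particle flow\/} from a density $f$ to a density $g$ is a family of functions $\Phi_{v,w}:X\to\N_0$, where $v,w\in\Gamma$, such that
\begin{enumerate}
\item[(i)] $\Phi_{\gamma v,\gamma w}(\gamma x)=\Phi_{v,w}(x)$ for all $\gamma,v,w\in\Gamma$ and $x\in X$;
\item[(ii)] each $\Phi_{e,u}$ is local, and $\Phi_{e,u}=0$ for all but finitely many $u$;
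\item[(iii)] $\sum_w\Phi_{v,w}=f_v$ for all $v$, and $\sum_v\Phi_{v,w}=g_w$ for all $w$.
\end{enumerate}
We write $f\sim g$ if such a flow exists.
\end{defi}

Here $\Phi_{v,w}(x)$ is the number of particles traveling from $v$ to $w$.
A {\sl cellular automaton\/} is a map $F:X\to X$ that commutes with $\Gamma$ and for which $x\mapsto F(x)_e$ is local.
Let $\mu:S\to\N_0$ satisfy $\mu(0)=0$.
Then $F$ {\sl conserves\/} $\mu$ if $\sum_v\mu(F(x)_v)=\sum_v\mu(x_v)$ for all finite $x$.
In terms of the densities
\begin{equation}\label{e-fg}
   f(x)=\mu(x_e),\qquad g(x)=\mu(F(x)_e)
\end{equation}
this means that $g(\zero)=0$ and $\wt_f=\wt_g$.
A particle flow from $f$ to $g$ is called a {\sl particle representation\/} of $(F,\mu)$.
The number-conserving automata are the case $S=\{0,\ldots,q-1\}$ and $\mu(s)=s$.

\begin{conj}[see \cite{KT08,Ta09}]\label{Conj}
If a cellular automaton $F$ on $\Z^d$ conserves $\mu$, then $(F,\mu)$ has a particle representation.
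\end{conj}

\section{Densities and Their Patterns}\label{S-Patterns}

We will work with the following class of densities, named in analogy with convolutional encoders.

\begin{defi}\label{D-noncat}
A density $f$ is {\sl noncatastrophic\/} if there are a set $V\subseteq S$ containing $0$ and a finite set $K\subseteq\Gamma$ such that
\begin{enumerate}
\item[(a)] $f$ vanishes on $V^\Gamma$;
\item[(b)] whenever $x_e\notin V$, there is some $k\in K$ with $f_k(x)>0$.
\end{enumerate}
\end{defi}

\begin{exa}\label{E-noncat}
(1) The density $f$ in \eqref{e-fg} is noncatastrophic with $V=\mu^{-1}(0)$ and $K=\{e\}$.

(2) Let $\F$ be a finite field and let $E:X\to(\F^n)^\Gamma$ be a local map that commutes with $\Gamma$ and sends $\zero$ to $\zero$.
Suppose that $x_e$ can be recovered from the entries of $E(x)$ in a finite set $K$.
Then the Hamming weight of $E(x)_e$ is a noncatastrophic density with $V=\{0\}$.
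The basic encoders of~\cite{GL09} are of this kind because they have polynomial right inverses.
\end{exa}

A {\sl pattern\/} is a finite configuration $p\neq\zero$.
Its {\sl indicator\/} $[p]$ is the density with $[p](x)=1$ if $x$ agrees with $p$ on $\supp p$, and $[p](x)=0$ otherwise.
Notice that $[p]_v=[vp]$, and therefore $\wt_{[p]}(x)$ counts the occurrences of $p$ in $x$.
The indicators play the part of the columns of an encoder, and their translates that of the columns of the sliding generator matrix.
The next statement is the counterpart of \cite[Thm.~4.1]{GL09}.
For patterns it is convenient to remove the smallest objects first.

\begin{prop}\label{P-peel}
Let $p_1,\ldots,p_a$ and $q_1,\ldots,q_b$ be patterns, with repetitions allowed, such that
\begin{equation}\label{e-lists}
   \sum_{i=1}^a\wt_{[p_i]}=\sum_{j=1}^b\wt_{[q_j]}.
\end{equation}
Then $a=b$ and, after renumbering, $q_i=\gamma_ip_i$ for suitable $\gamma_i\in\Gamma$.
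\end{prop}

\begin{proof}
We use induction on $a+b$, the case $a+b=0$ being trivial.
Among all patterns in the two lists pick one whose support has the least cardinality.
By symmetry we may assume that it is $p_1$.
At the configuration $p_1$ the left hand side of \eqref{e-lists} is positive.
Hence $[vq_j](p_1)=1$ for some $j$ and some $v\in\Gamma$.
This means that $\supp(vq_j)\subseteq\supp p_1$ and that $vq_j$ agrees with $p_1$ on $\supp(vq_j)$.
Minimality forces $vq_j=p_1$.
In particular $\wt_{[q_j]}=\wt_{[p_1]}$, so \eqref{e-lists} stays valid when $p_1$ and $q_j$ are deleted from the lists.
The induction hypothesis applies to the shortened lists.
\end{proof}

In order to apply this to arbitrary densities we use the standard M\"obius expansion of a local function.

\begin{prop}\label{P-pairs}
Let $f,g$ be densities that vanish at $\zero$ and satisfy $\wt_f=\wt_g$.
Let $V\subseteq S$ contain $0$ and suppose that $f$ vanishes on $V^\Gamma$.
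Then there are patterns $p_1,\ldots,p_a$, each containing a symbol outside $V$, and elements $\gamma_1,\ldots,\gamma_a\in\Gamma$ such that
\begin{equation}\label{e-pairs}
   g-f=\sum_{i=1}^a\big([p_i]-[\gamma_ip_i]\big)\quad\text{on all of }X.
\end{equation}
\end{prop}

\begin{proof}
Put $h=g-f$, and let $h$ depend only on the symbols in the finite set $W$.
For a pattern $p$ define the integer
\[
   \lambda_p=\sum_{A\subseteq\supp p}(-1)^{|\supp p\setminus A|}\,h(p|_A).
\]
If $\supp p\not\subseteq W$, the terms cancel in pairs.
Thus only finitely many $\lambda_p$ are nonzero.
Since $h(\zero)=0$, M\"obius inversion on the subsets of $W\cap\supp x$ gives
\[
   \sum_p\lambda_p[p](x)=\sum_{\emptyset\neq B\subseteq W\cap\supp x}\lambda_{x|_B}=h(x|_W)=h(x)\quad\text{for all }x\in X.
\]
Let $x\in V^\Gamma$ be finite.
Then $\wt_g(x)=\wt_f(x)=0$, and $g\geq0$ implies $g(x)=0$.
Hence $h(x)=0$.
It follows that $\lambda_p=0$ for every pattern $p\in V^\Gamma$.

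Now list each pattern $p$ exactly $|\lambda_p|$ times, among $p_1,\ldots,p_a$ if $\lambda_p>0$ and among $q_1,\ldots,q_b$ if $\lambda_p<0$.
Then $h=\sum_i[p_i]-\sum_j[q_j]$, and each listed pattern contains a symbol outside $V$.
The identity $\wt_h=0$ is \eqref{e-lists}, so Proposition~\ref{P-peel} yields \eqref{e-pairs}.
\end{proof}

Identity \eqref{e-pairs} is a form of the continuity equation of Hattori and Takesue~\cite{HT91}.
What we will need in addition is the statement about $V$, which ties the current to particles that are actually present.

\begin{exa}\label{E-184}
For the traffic rule $F(x)_0=x_{-1}(1-x_0)+x_0x_1$ on $\{0,1\}^\Z$ with $\mu(s)=s$ we obtain
\[
   g-f=(x_{-1}-x_0)+(x_0x_1-x_{-1}x_0).
\]
The first pair asks every particle to move to the right, and the second pair takes this move back when the target is occupied.
In this example the two contributions combine to the particle flow $\Phi_{0,1}=x_0(1-x_1)$, $\Phi_{0,0}=x_0x_1$.
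In general many patterns overlap, and \eqref{e-pairs} by itself does not provide nonnegative flows.
\end{exa}

\section{Particle Flows and Cancellation}\label{S-Flows}

It will be helpful to follow individual particles.
For a density $f$ let
\[
   P_f(x)=\{(v,i)\mid v\in\Gamma,\ 1\leq i\leq f_v(x)\}
\]
be its set of particles in $x$.
The group acts on particles through their cells.
We identify $P_{f+g}(x)$ with the disjoint union $P_f(x)\sqcup P_g(x)$ by listing, in each cell, the particles of $f$ first.

\begin{defi}\label{D-locbij}
A {\sl local bijection\/} from $f$ to $g$ is a family of bijections $\theta_x:P_f(x)\to P_g(x)$, where $x\in X$, such that $\theta_{\gamma x}(\gamma\xi)=\gamma\theta_x(\xi)$ for all $\gamma$, $x$ and $\xi$, and such that the restriction of $\theta_x$ to the particles in the cell $e$ depends only on the symbols of $x$ in a fixed finite set.
If a particle is sent from $v$ to $vu$, we call $u$ its {\sl displacement}.
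\end{defi}

Because $S$ is finite, a local bijection has only finitely many displacements.

\begin{prop}\label{P-basic}
\begin{enumerate}
\item[(a)] We have $f\sim g$ if and only if there is a local bijection from $f$ to $g$.
\item[(b)] The relation $\sim$ is an equivalence relation.
If $f\sim g$ and $f'\sim g'$, then $f+f'\sim g+g'$.
\item[(c)] We have $f\sim f_u$ for all $u\in\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given $\theta$, let $\Phi_{v,w}(x)$ count the particles that $\theta_x$ sends from $v$ to $w$.
Conversely, given $\Phi$, fix an order on the finite set $U=\{u\mid\Phi_{e,u}\neq0\}$.
Using this order, divide the particles of $f$ in each cell $v$ into consecutive groups of sizes $\Phi_{v,vu}(x)$, $u\in U$, and those of $g$ in each cell $w$ into consecutive groups of sizes $\Phi_{wu^{-1},w}(x)$, $u\in U$.
Map the group with label $u$ in $v$ increasingly onto the group with label $u$ in $vu$.

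(b) Compositions of local bijections are local.
So are inverses, because the preimage of a particle in $e$ lies in one of finitely many cells.
The last statement follows by adding flows.

(c) Use the map $(vu,i)\mapsto(v,i)$ and the identity $(f_u)_v=f_{vu}$.
\end{proof}

The results of the previous section now give a flow in the presence of auxiliary particles.
No assumption on $\Gamma$ is needed for this step.

\begin{prop}\label{P-stable}
Let $f,g$ be densities that vanish at $\zero$ and satisfy $\wt_f=\wt_g$.
If $f$ is noncatastrophic, then
\begin{equation}\label{e-stable}
   f+nf\sim g+nf\quad\text{for some }n\in\N_0.
\end{equation}
\end{prop}

\begin{proof}
Take $V$ and $K$ from Definition~\ref{D-noncat}, and $p_i,\gamma_i$ from Proposition~\ref{P-pairs}.
Put $c=\sum_i[p_i]$ and $c'=\sum_i[\gamma_ip_i]$.
Then $f+c=g+c'$ by \eqref{e-pairs}, and $c'\sim c$ by Proposition~\ref{P-basic}.
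Hence $f+c\sim g+c$.

Choose cells $u_i$ with $(p_i)_{u_i}\notin V$.
If $[p_i](x)=1$, then $x_{u_i}\notin V$, and thus $f_{u_ik}(x)>0$ for some $k\in K$.
This shows that
\[
   c\leq c^*:=\sum_{i=1}^a\sum_{k\in K}f_{u_ik}.
\]
Adding the density $c^*-c$ on both sides we get $f+c^*\sim g+c^*$.
Finally, $c^*\sim nf$ for $n=a|K|$, again by Proposition~\ref{P-basic}.
\end{proof}

The auxiliary particles cannot be dropped without an argument, as the following example shows.

\begin{exa}\label{E-runs}
On $\{0,1\}^\Z$ let $f=(1-x_{-1})x_0$ and $g=x_0(1-x_1)$.
These densities mark the left and the right ends of the runs of ones, so $\wt_f=\wt_g$.
We have $f+x_{-1}x_0=g+x_0x_1$, and therefore $f+c\sim g+c$ for $c=x_0x_1$.
But if $x$ is the indicator function of $\N_0$, then $P_f(x)$ has one element and $P_g(x)$ is empty.
Hence $f\not\sim g$.
Here $f$ fails to be noncatastrophic, since it has no particles inside a long run.
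\end{exa}

What helps in \eqref{e-stable} is that the auxiliary particles are copies of $f$ itself.
Following Rosenblatt~\cite{Ro74}, a group $\Gamma$ is called {\sl supramenable\/} if for every nonempty $A\subseteq\Gamma$ there is a finitely additive measure $m$ on all subsets of $\Gamma$, with values in $[0,\infty]$ and invariant under right translations, such that $m(A)=1$.
He proved that this holds whenever all finitely generated subgroups of $\Gamma$ have subexponential growth.
In particular all abelian and all nilpotent groups are supramenable.

The next result says that the monoid of densities modulo $\sim$ is strongly separative.
Wehrung established this property for the equidecomposability types of actions of supramenable groups~\cite[Ch.~5]{We17}, and we claim no novelty for it.
We give a proof in the language of local bijections.
For $\Z^d$ it is elementary and makes no use of invariant measures.

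\begin{prop}\label{P-cancel}
Let $\Gamma$ be supramenable and let $f,b,c$ be densities.
Then
\[
   2f+c\sim f+b\ \Longrightarrow\ f+c\sim b.
\]
\end{prop}

\begin{proof}
For $x\in X$ abbreviate $P=P_f(x)$, $B=P_b(x)$ and $C=P_c(x)$.
By assumption there is a local bijection
\[
   \theta=\theta_x:\ (P\times\{1,2\})\sqcup C\longrightarrow P\sqcup B.
\]
Call $\theta(\xi,1)$ and $\theta(\xi,2)$ the {\sl children\/} of $\xi\in P$.
The elements of $B$ have no children.
For $\xi\in P\sqcup B$ let the {\sl height\/} $\hgt(\xi)$ be the least number of steps from parent to child that lead from $\xi$ into $B$, or $\infty$ if $B$ cannot be reached.
Thus $\hgt=0$ on $B$, and the height of $\xi\in P$ exceeds the smaller of the heights of its children by one.
Put $M=\max f$.

\medskip
{\sl Step 1: There is an $N\in\N$ such that $\hgt(\xi)\leq N$ for all $x$ and $\xi$.}

Suppose first that $\Gamma=\Z^d$, and let all displacements of $\theta$ have maximum norm at most $r$.
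Choose $N$ such that
\begin{equation}\label{e-N}
   2^N>M(2Nr+1)^d.
\end{equation}
If $\hgt(\xi)>N$, then each word in $\{1,2\}^N$ leads from $\xi$ to an element of $P$.
Different words lead to different elements, because $\theta$ is injective and the word can be read off backwards from its end point.
All these elements lie in a cube of $(2Nr+1)^d$ cells, which contradicts \eqref{e-N}.

Now let $\Gamma$ be any supramenable group and assume that the heights are unbounded.
After translating, we find an index $i\leq M$ such that the sets
\[
   X_N=\{x\in X\mid (e,i)\in P_f(x),\ \hgt(e,i)>N\}
\]
are nonempty for all $N$.
They decrease with $N$, and they are closed because each is defined by finitely many coordinates.
By compactness there is an $x$ in which $(e,i)$ has infinite height.
Let $T\subseteq P$ consist of this particle and all its descendants, and let $A$ be the set of cells occupied by $T$.
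Take an invariant measure $m$ with $m(A)=1$, and for $T'\subseteq T$ put $\tilde m(T')=\sum_{l=1}^M m(\{v\mid(v,l)\in T'\})$.
Then $1\leq\tilde m(T)\leq M$.
The maps $\theta(\cdot,1)$ and $\theta(\cdot,2)$ are injections of $T$ into itself with disjoint images.
Each of them has the form $(v,l)\mapsto(vu,l')$ on the parts of a finite partition of $T$, and hence preserves $\tilde m$.
Thus $2\tilde m(T)\leq\tilde m(T)$, a contradiction.

\medskip
{\sl Step 2: Construction of the bijection.}

For $\xi\in P$ let $\sigma(\xi)$ be the child of smaller height, choosing $\theta(\xi,1)$ in case of a tie, and let $\tau(\xi)$ be the other child.
Then
\begin{equation}\label{e-height}
   \hgt(\sigma(\xi))=\hgt(\xi)-1.
\end{equation}
As $\theta$ is bijective, $\sigma$ and $\tau$ are injective, and the sets $\sigma(P)$, $\tau(P)$, $\theta(C)$ form a partition of $P\sqcup B$.
Hence $\tau$ and $\theta|_C$ together give a bijection
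\[
   \alpha:\ P\sqcup C\longrightarrow Q:=(P\sqcup B)\setminus\sigma(P).
\]
By \eqref{e-height} we may define $\beta:Q\to B$ by $\beta(\xi)=\sigma^{\hgt(\xi)}(\xi)$.
This map is bijective as well.
Indeed, start from $\eta\in B$ and apply $\sigma^{-1}$ as long as it is defined.
Each application raises the height by one, so the process stops after at most $N$ steps.
It stops at an element of $Q$, and this element is the only preimage of $\eta$ under $\beta$.

By Step~1 the height of a particle is found from at most $N$ iterations of $\theta$.
Therefore the heights, and with them $\sigma,\tau,\alpha,\beta$, are determined locally and commute with $\Gamma$.
Consequently $\beta\circ\alpha$ is a local bijection from $f+c$ to $b$.
\end{proof}

\section{An Equivalence Theorem for Weights and Particle Flows}\label{S-Main}

We can now show that equality of two weights is always explained by a motion of particles.

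\begin{theo}[Equivalence Theorem]\label{T-equiv}
Let $\Gamma$ be supramenable, for instance $\Gamma=\Z^d$.
Let $f,g$ be densities that vanish at $\zero$, and let $f$ be noncatastrophic.
Then
\[
   \wt_f=\wt_g\ \Longleftrightarrow\ f\sim g.
\]
\end{theo}

The left hand side concerns finite configurations only, whereas the flow is defined on all of $X$, including the periodic configurations.
Example~\ref{E-runs} shows that the hypothesis on $f$ cannot be omitted.

\begin{proof}
If $f\sim g$, then $\wt_f(x)=|P_f(x)|=|P_g(x)|=\wt_g(x)$ for each finite $x$.
Conversely, let $\wt_f=\wt_g$.
By Proposition~\ref{P-stable} there is a least $n\in\N_0$ with $f+nf\sim g+nf$.
Suppose that $n\geq1$, and put $c=(n-1)f$ and $b=g+(n-1)f$.
Then $2f+c\sim f+b$, and Proposition~\ref{P-cancel} gives
\[
   f+(n-1)f\sim g+(n-1)f.
\]
This contradicts the choice of $n$.
Hence $n=0$, that is, $f\sim g$.
\end{proof}

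\begin{theo}\label{T-conj}
Let $\Gamma$ be supramenable, let $F$ be a cellular automaton on $S^\Gamma$, and let $\mu:S\to\N_0$ satisfy $\mu(0)=0$.
Then $F$ conserves $\mu$ if and only if $(F,\mu)$ has a particle representation.
In particular, Conjecture~\ref{Conj} is true in every dimension.
\end{theo}

\begin{proof}
If $F$ conserves $\mu$, then Theorem~\ref{T-equiv} applies to the densities \eqref{e-fg}, see Example~\ref{E-noncat}(1).
Conversely, a particle representation gives a bijection $P_f(x)\to P_g(x)$ for every $x$, so $F$ conserves $\mu$.
\end{proof}

\begin{rem}\label{R-main}
(1) On $\Z^d$ the proof is an algorithm that computes the representation from the rule table of $F$.
Each cancellation multiplies the bound on the displacements by at most $N+1$, where $N$ satisfies \eqref{e-N}.
The resulting displacements may exceed the neighborhood of $F$, and we do not determine how small they can be made.

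(2) Automata with random or asynchronous updates are covered too.
Suppose the update is a local function of $x$ and of a field $\omega\in\Omega^\Gamma$, where $\Omega$ is finite, and that it conserves $\mu$ for every $\omega$.
Apply Theorem~\ref{T-equiv} to the alphabet $S\times\Omega$ with $V=\mu^{-1}(0)\times\Omega$.
This gives a particle flow that depends locally on $(x,\omega)$.

(3) Let $E$ be an encoder as in Example~\ref{E-noncat}(2), and let $E'$ be another local, translation-invariant encoder whose output has the same Hamming weight on all finite messages.
Then Theorem~\ref{T-equiv} matches the nonzero entries of $E(x)$ with those of $E'(x)$ by a local rule.
For linear encoders on $\Z$ the matching can be chosen independently of $x$ by \cite[Thm.~4.1]{GL09}.
\end{rem}

The analogy with monomial equivalence is closest for automata that preserve the Hamming weight $|\supp x|$.
By a {\sl local permutation\/} we mean a local bijection from the constant density $1$ to itself, regarded as a family of permutations $\pi_x$ of $\Gamma$.

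\begin{cor}\label{C-monomial}
Let $\Gamma$ be supramenable and let $F$ be a cellular automaton on $S^\Gamma$.
\begin{enumerate}
\item[(a)] $F$ preserves the Hamming weight of all finite configurations if and only if there is a local permutation $\pi$ with $\supp F(x)=\pi_x(\supp x)$ for all $x\in X$.
If $S$ is a field, this is equivalent to
\[
   F(x)_{\pi_x(v)}=\kappa_v(x)\,x_v\quad\text{for all }x\in X,\ v\in\Gamma,
\]
with a local function $\kappa:X\to S\setminus\{0\}$.
\item[(b)] $F$ preserves the number of occurrences of each nonzero symbol in all finite configurations if and only if there is a local permutation $\pi$ with $F(x)_{\pi_x(v)}=x_v$ for all $x\in X$ and $v\in\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
The if-parts are clear, and we may assume $|S|\geq2$.

(a) Let $\mu$ be the indicator function of $S\setminus\{0\}$, and let $f,g$ be as in \eqref{e-fg}.
Theorem~\ref{T-conj} gives $f\sim g$, which takes care of the nonzero cells.
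For the zero cells we show that $1-f\sim1-g$.
Fix a symbol $s\neq0$ and denote the corresponding constant configuration by $\mathbf s$.
With the patterns from Proposition~\ref{P-pairs} put $h^i=[p_i]-[p_i](\mathbf s)$.
Then $h^i(\mathbf s)=0$, and \eqref{e-pairs} becomes
\[
   (1-f)-(1-g)=\sum_{i=1}^a\big(h^i-(h^i)_{\gamma_i}\big).
\]
Now let $s$ take the role of the distinguished symbol.
The last identity shows that $1-g$ vanishes at $\mathbf s$, just as $1-f$ does, and that these two densities have the same weight on all configurations which equal $s$ outside a finite set.
Moreover, $1-f$ is noncatastrophic with $V=S\setminus\{0\}$ and $K=\{e\}$.
So Theorem~\ref{T-equiv} yields $1-f\sim1-g$.

Each cell carries exactly one particle of either $f$ or $1-f$, and likewise for $g$.
Hence the two local bijections combine to a local permutation $\pi$ as required.
If $S$ is a field, put $\kappa(x)=F(x)_{\pi_x(e)}/x_e$ for $x_e\neq0$ and $\kappa(x)=1$ otherwise.

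(b) Apply Theorem~\ref{T-conj} to the indicator function of each nonzero symbol, and combine the resulting local bijections with the one for the zero cells from~(a).
\end{proof}

\section{Other Groups and Other Notions of Flows}\label{S-Groups}

The group entered our arguments only through Step~1 in the proof of Proposition~\ref{P-cancel}.
We show first that the assumption made there is exactly the right one for the Equivalence Theorem.
We need Tarski's theorem \cite[Cor.~9.2]{Wa85} in the following form.
If a set $A\subseteq\Gamma$ admits no right-invariant finitely additive measure on the subsets of $\Gamma$ with $m(A)=1$, then there are a finite set $U\subseteq\Gamma$ and two injections $\alpha_1,\alpha_2:A\to A$ with disjoint images such that $\alpha_j(v)\in vU$ for all $v\in A$.

\begin{theo}\label{T-char}
For a group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is supramenable.
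\item[(ii)] For every finite alphabet and all densities $f,g$ vanishing at $\zero$, with $f$ noncatastrophic, $\wt_f=\wt_g$ implies $f\sim g$.
\end{enumerate}
\end{theo}

\begin{proof}
The implication (i)~$\Rightarrow$~(ii) is Theorem~\ref{T-equiv}.
Suppose that $\Gamma$ is not supramenable, and take $A\neq\emptyset$, $U$, $\alpha_1$, $\alpha_2$ as above.
Let $S=\{0\}\sqcup(U\times U)$.
We interpret the symbol $(u_1,u_2)$ in a cell $v$ as two arrows from $v$ to $vu_1$ and $vu_2$.
Let $\chi(x)=1$ if $x_e\neq0$ and $\chi(x)=0$ otherwise, and let $\iota(x)$ be the number of arrows ending in $e$.
Both are densities, and $\wt_\iota=2\wt_\chi$.
Define
\[
   f=\chi+\max\{\chi-\iota,0\},\qquad g=\max\{\iota-\chi,0\}.
\]
These densities vanish at $\zero$, and $g-f=\iota-2\chi$ shows that $\wt_f=\wt_g$.
Since $f\geq\chi$, the density $f$ is noncatastrophic with $V=\{0\}$ and $K=\{e\}$.

Consider the configuration $x$ with support $A$ whose arrows lead from $v$ to $\alpha_1(v)$ and $\alpha_2(v)$.
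All arrows end in $A$, and no two end in the same cell.
Thus $\iota_v(x)\leq\chi_v(x)$ for all $v$, so $P_g(x)$ is empty.
As $P_f(x)$ is nonempty, we conclude that $f\not\sim g$.
\end{proof}

This obstruction does not occur for the densities \eqref{e-fg} of a cellular automaton, because there $g$ is noncatastrophic too.
That leads to a representation on every group if we relax the requirement that particles be indivisible.
We may then also allow real values for $\mu$, with the same definition of conservation.

\begin{theo}\label{T-frac}
Let $\Gamma$ be any group and let $F$ be a cellular automaton on $S^\Gamma$ that conserves $\mu:S\to\R_{\geq0}$, where $\mu(0)=0$.
Then there are functions $\Phi_{v,w}:X\to\R_{\geq0}$ satisfying (i)--(iii) of Definition~\ref{D-flow} for the functions $f,g$ in \eqref{e-fg}.
If $\mu$ is integer-valued, then all values can be taken in $\frac1l\N_0$ for some $l\in\N$.
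\end{theo}

\begin{proof}
Let $\mu$ be integer-valued, put $V=\mu^{-1}(0)$, and let $g$ depend only on the symbols in a finite set $W$ containing $e$.
We claim that $g$ is noncatastrophic with $K=W^{-1}$.
If $x\in V^\Gamma$, then conservation for the finite configuration $x|_W$ gives $g(x)=0$.
Next let $x_e\notin V$.
Put $y=x|_{W^{-1}W}$, and let $y'$ arise from $y$ by replacing the symbol in $e$ by $0$.
Then $\wt_g(y)-\wt_g(y')=\mu(x_e)>0$, and $g_v(y)=g_v(y')$ for $v\notin W^{-1}$.
Hence $g_k(x)=g_k(y)>0$ for some $k\in W^{-1}$, as claimed.

Proposition~\ref{P-stable} thus applies in both directions.
Since \eqref{e-stable} persists when $n$ is increased, there is an $n\geq1$ with
\[
   f+nf\sim g+nf\quad\text{and}\quad f+ng\sim g+ng.
\]
Using each of these relations $n$ times, we obtain
\[
   nf+nf\sim ng+nf\sim ng+ng.
\]
A particle flow from $2nf$ to $2ng$, divided by $l=2n$, has the desired properties.

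For real values, observe that the functions $\mu:S\to\R_{\geq0}$ with $\mu(0)=0$ conserved by $F$ are the nonnegative solutions of a system of homogeneous linear equations with integer coefficients.
The equations are $\mu(0)=\mu(F(\zero)_e)=0$ together with one equation for each finite configuration, and finitely many of them suffice.
The solutions therefore form a rational polyhedral cone.
So $\mu$ is a nonnegative linear combination of conserved functions with values in $\N_0$, and the same combination of their flows is a flow for $\mu$.
\end{proof}

Theorems~\ref{T-conj} and~\ref{T-frac} leave one case undecided.
We do not know whether every conservative automaton on a group that is not supramenable, such as a free group, has a representation by indivisible particles.
The densities in the proof of Theorem~\ref{T-char} are not of the form \eqref{e-fg}, so they do not answer this question.
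By a result of Ara and Exel~\cite{AE14}, actions of free groups obey no cancellation law in general, and a positive answer would therefore have to use more than the relation \eqref{e-stable}.

\end{document}
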